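# Merging overlapping fragments of classical logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** When do complete Hilbert calculi for several fragments of classical propositional logic jointly axiomatize the combined fragment? Caleiro, Marcelino and Marcos answered this for two fragments with disjoint signatures. We answer it for any two fragments, with arbitrary shared connectives. We also answer it for any number of fragments, with any pattern of overlaps, when the language has at most one negation symbol. The criterion rests on the connectivity of four graphs. With several negation symbols, the only further requirement is that they be interderivable. As a consequence, every fragment of classical logic is axiomatized by rules that each contain at most three distinct connectives, and three is optimal.

## 1. Background and results

Let $\Sigma$ be a set of connective symbols, each with an arity $\ge 0$ and a Boolean truth function. Different symbols may have the same function. For $S\subseteq\Sigma$, let $\mathcal B_S$ be classical single-conclusion consequence in the language of $S$.

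Let $\mathcal F$ be a family of subsets of $\Sigma$, called *fragments*, whose union is $\Sigma$. Its *merge*, or fibring, $\vdash_{\mathcal F}$ is the least substitution-invariant consequence relation containing $\mathcal B_S$ for every $S\in\mathcal F$. It is axiomatized by the union of any Hilbert calculi for these logics. We call $\mathcal F$ **complete** if $\vdash_{\mathcal F}$ equals $\mathcal B_\Sigma$.

### Previous results

The main theorem of Caleiro, Marcelino and Marcos [1] concerns two disjoint, functionally incomplete fragments with functionally complete union. Such a pair is complete exactly when one fragment consists of constantly true connectives. Their sequel [2] classifies all complete disjoint pairs. These are cases (a)–(c) of Theorem 2 below with $\Sigma_0=\varnothing$.

For shared connectives, Caleiro and Marcelino [3] give a general semantics of fibring and use it to study when a logic splits into fragments. The use of implication or disjunction to axiomatize other connectives one at a time is classical [4, 7]. To my knowledge, [2] is the strongest previous classification for Boolean fragments.

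### The new results

We use four classes of Boolean functions, with dummy arguments allowed:

- $\mathsf C$: the constants and the conjunctions of one or more arguments;
- $\mathsf U$: the functions that depend on at most one argument;
- $\mathsf A$: the affine functions over $\mathbb F_2$;
- $\mathsf A_1$: the affine functions with $f(1,\dots,1)=1$.

A symbol belongs to a class if its function does. A *negation* is a symbol in $\mathsf U\setminus\mathsf C$. A *proper conjunction* is a symbol in $\mathsf C\setminus\mathsf U=\mathsf C\setminus\mathsf A$. A symbol is *top-like* if it is constantly 1. A nullary symbol with value 0 is *exceptional* if all other symbols of $\Sigma$ lie in $\mathsf A_1$.

A fragment is **active** if it is not contained in $\mathsf C$. Let $G$ be the graph on $\Sigma$ in which two symbols are adjacent when some active fragment contains both. Write $G-X$ for the subgraph induced by the symbols outside $X$. The empty graph counts as connected.

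**Theorem 1.** If $\Sigma\subseteq\mathsf C$, then $\mathcal F$ is complete. Otherwise $\mathcal F$ is complete if and only if the following conditions hold.

- **(G0)** If $\mathcal B_\Sigma$ has a tautology, then so does $\mathcal B_S$ for some $S\in\mathcal F$.
- **(G1)** The graphs $G-\mathsf C$, $G-\mathsf U$, $G-\mathsf A$ and $G-\mathsf A_1$ are connected.
- **(G2)** Every symbol in $\mathsf C$ that is neither top-like nor exceptional has a neighbour outside $\mathsf C$.
- **(G3)** If $\Sigma\not\subseteq\mathsf U$, every nonconstant symbol in $\mathsf U$ has a neighbour outside $\mathsf U$.
- **(N)** $n(p,\dots,p)\vdash_{\mathcal F}n'(p,\dots,p)$ for all negations $n,n'\in\Sigma$.

Condition (N) can be omitted if $\mathcal F$ has two members. It can also be omitted if the negations induce a connected subgraph of $G$, in particular if there is at most one negation.

Thus (G0)–(G3) settle the problem for all families of sets of Boolean functions without dummy arguments, with one symbol per function. For finite $\Sigma$, these four conditions can be checked in polynomial time from the family and the truth tables; for (G0), use (P4) below. Section 6 shows that (N) cannot be omitted in general. I do not give a combinatorial test for (N) in the remaining situation, which has three or more fragments and several negations not connected among themselves.

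Write $[S]$ for the class of functions definable from $S$ **together with the constant 1**.

**Theorem 2.** Let $\mathcal F=\{\Sigma_1,\Sigma_2\}$ and $\Sigma_0=\Sigma_1\cap\Sigma_2$. Let $\Pi_j$ be the set of symbols in $\Sigma_j\setminus\Sigma_0$ that are not top-like. Then $\mathcal F$ is complete if and only if (G0) holds and, for some choice of $\{i,j\}=\{1,2\}$, one of the following holds:

- (a) $\Pi_j=\varnothing$;
- (b) $\Sigma\subseteq\mathsf C$;
- (c) $\Sigma_i\subseteq\mathsf A_1$ and $\Pi_j$ consists of one nullary symbol;
- (d) $\Sigma_0\not\subseteq\mathsf C$ and $\Sigma_0\not\subseteq\mathsf A$;
- (e) $[\Sigma_0]=[\Sigma_j]\in\{\mathsf A_1,\mathsf A\}$;
- (f) $[\Sigma_0]=\mathsf U$, and either $\Sigma\subseteq\mathsf U$ or every symbol in $\Pi_j$ is constant.

**Corollary 3.** Every $\mathcal B_\Sigma$ is axiomatized by rules that each contain at most three distinct connectives. Two suffice if some symbol of $\Sigma$ lies outside $\mathsf C\cup\mathsf A$. Two do not suffice for $\{\wedge,\leftrightarrow,\bot\}$.

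**Examples.** Let $m$ be ternary majority and $+$ exclusive disjunction. In each row, the union is functionally complete.

| Fragments | Complete? |
|---|---|
| $\{m,\leftrightarrow\},\ \{m,\bot\}$ | yes, by (d) |
| $\{\wedge,+\},\ \{+,\leftrightarrow\}$ | yes, by (e) |
| $\{m,\neg\},\ \{\neg,\bot\}$ | yes, by (f) |
| $\{\wedge,\neg\},\ \{\vee,\neg\}$ | no |
| $\{m,\wedge\},\ \{m,\neg\}$ | no; only (G0) fails |
| $\{\wedge,\neg\},\ \{\wedge,\leftrightarrow\},\ \{\neg,\leftrightarrow\}$ | yes, although no two of the three suffice |

## 2. Preliminaries

We use four standard facts about Post's lattice [5].

- **(P1)** $\vee\in[S]$ if and only if $S\not\subseteq\mathsf C$ and $S\not\subseteq\mathsf A$. Indeed, a clone contained in neither class contains $\vee$, $x\wedge(y\vee z)$ or $m(x,y,z)$. The last two give $\vee$ when $x=1$.
- **(P2)** If $S\subseteq\mathsf A$ and $S\not\subseteq\mathsf C$, then $[S]$ is one of $\mathsf U=[\neg]$, $\mathsf A_1=[\leftrightarrow]$ and $\mathsf A=[\leftrightarrow,0]$.
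- **(P3)** $[\vee,\leftrightarrow]=[\wedge,\leftrightarrow]$ consists of all functions with $f(1,\dots,1)=1$. Both $[\vee,\neg]$ and $[\wedge,\leftrightarrow,0]$ contain all Boolean functions.
- **(P4)** $\mathcal B_S$ has no tautology if and only if all symbols of $S$ preserve 0 or all are self-dual.

Let $\mathrm{Fm}$ be the set of $\Sigma$-formulas over infinitely many variables. An *$S$-valuation* is a map $\mathrm{Fm}\to\{0,1\}$ that respects the truth functions of the symbols in $S$. A set $T\subseteq\mathrm{Fm}$ is *$S$-closed* if, for every $a\notin T$, some $S$-valuation is 1 on $T$ and 0 at $a$.

As an $S$-algebra, $\mathrm{Fm}$ is freely generated by the variables and the formulas whose main connective is outside $S$. By compactness, $T$ is therefore $S$-closed exactly when it is closed under all substitution instances of the rules of $\mathcal B_S$.

Hence the *theories* of $\vdash_{\mathcal F}$ are the sets that are $S$-closed for every $S\in\mathcal F$. The family is complete exactly when every theory is $\Sigma$-closed.

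**Lemma 4.** If $S\subseteq\mathsf C$ and $T$ is $\{f\}$-closed for each $f\in S$, then $T$ is $S$-closed.

*Proof.* This is trivial for $T=\mathrm{Fm}$. Otherwise $T$ contains every formula headed by a top-like symbol of $S$, and none headed by a constantly false symbol of $S$. It contains a formula headed by a conjunction of $S$ exactly when it contains the conjuncts. So the characteristic function of $T$ is an $S$-valuation. ∎

This proves the first sentence of Theorem 1. In Sections 3 and 4 we assume $\Sigma\not\subseteq\mathsf C$.

## 3. Necessity

Condition (N) is clearly necessary. If (G0) fails, the empty set is a theory that is not $\Sigma$-closed. It remains to treat (G1)–(G3).

A *split* is a pair $(\Delta_1,\Delta_2)$ with union $\Sigma$ such that each active fragment is contained in $\Delta_1$ or in $\Delta_2$. Put $\Delta_0=\Delta_1\cap\Delta_2$. No edge joins $\Delta_1\setminus\Delta_0$ to $\Delta_2\setminus\Delta_0$. By Lemma 4, a set that is both $\Delta_1$-closed and $\Delta_2$-closed is a theory.

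If $G-X$ is disconnected and $K$ is one of its components, then
$$\Delta_1=K\cup(\Sigma\cap X),\qquad \Delta_2=\Sigma\setminus K \tag{1}$$
is a split. Here $\Delta_0=\Sigma\cap X$, and neither side is contained in $X$.

In this section $s,s',p,q$ are distinct variables. A function in $[\Delta_i]$ is used as a derived connective by choosing a defining $\Delta_i$-term and writing $s$ for the constant 1. Each rule that we refute has $s$ as a premise.

Let $B=\{0,1\}^2$ with coordinatewise operations. Its elements are $\mathbf 0$, $\mathbf 1$, $\alpha=(1,0)$ and $\beta=(0,1)$. The next lemma is a form of the strict product construction used in [2, 3].

**Lemma 5.** Fix a split and an equivalence $\approx$ on $B$ that is a congruence for $\Delta_0$ and has $\{\mathbf 1\}$ as a class. Let $h:\mathrm{Fm}\to B$ be a $\Sigma$-homomorphism, let $a$ be a formula headed by a symbol outside $\Delta_1$, and let $\gamma\approx h(a)$. Then there is a $\Delta_1$-homomorphism $h_1:\mathrm{Fm}\to B$ such that:

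- $h_1^{-1}(\mathbf 1)$ is a theory;
- $h_1(a)=\gamma$;
- $h_1(b)=h(b)$ whenever $a$ is not a subformula of $b$.

*Proof.* Define $h_1$ and $h_2$ by simultaneous recursion. On variables both equal $h$. Put $h_1(a)=\gamma$ and $h_2(a)=h(a)$. At any other formula with main connective $f$, compute $h_i$ homomorphically if $f\in\Delta_i$. If $f$ lies on only one side, give the other map the same value.

Each $h_i$ is a $\Delta_i$-homomorphism, and $h_1(b)\approx h_2(b)$ for all $b$ by induction. Thus $h_1^{-1}(\mathbf 1)=h_2^{-1}(\mathbf 1)$. The two coordinates of $h_i$ show that this set is $\Delta_i$-closed. ∎

### 3.1 Shared conjunctions

**Lemma 6.** Suppose a split has $\Delta_0\subseteq\mathsf C$ and $\Delta_1\not\subseteq\mathsf C$, and that $g\in\Sigma\setminus\Delta_1$ is not top-like. Then $\mathcal F$ is incomplete if any of the following holds:

- $\Delta_1\not\subseteq\mathsf A$;
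- $g$ is not nullary;
- some symbol $g'\ne g$ has $g'(\bar 1)=0$.

*Proof.* Let $\approx$ have classes $\{\mathbf 1\}$ and $\{\mathbf 0,\alpha,\beta\}$. It is a congruence for $\mathsf C$.

If $g(\bar 1)=1$, choose $\bar x$ with $g(\bar x)=0$. Form $a$ by applying $g$ to $s$ in the places where $x_k=1$ and to $p$ elsewhere. If $g(\bar 1)=0$, put $a=g(s,\dots,s)$. When $s$ is true, $a$ has the value of $p$ in the first case and is false in the second. We apply Lemma 5 with $h(s)=h(s')=\mathbf 1$ and $\gamma=\beta$.

If $\Delta_1\not\subseteq\mathsf A$, then $\vee\in[\Delta_1]$. Take $h(p)=\alpha$. The resulting theory contains $s$ and $a\vee p$, but not their classical consequence $p$.

Otherwise $[\Delta_1]$ contains $\leftrightarrow$ or $\neg$, by (P2). Take $h(p)=\mathbf 0$. If $g(\bar 1)=1$, let $b=p$. If $g(\bar 1)=0$, let $b=g(s',\dots,s')$ when $g$ is not nullary, and $b=g'(s',\dots,s')$ when it is. Then $h_1(b)=\mathbf 0$, and $a,b$ are classically equivalent when $s,s'$ are true. The theory violates whichever of the classical rules
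$$s,s'\ /\ a\leftrightarrow b\qquad\text{and}\qquad s,s',\neg b\ /\ \neg a$$
is available. ∎

If $G-\mathsf C$ is disconnected, apply Lemma 6 to (1), with $g\in\Delta_2\setminus\mathsf C$.

If $g$ violates (G2), it lies in no active fragment, so $(\Sigma\setminus\{g\},\{g\})$ is a split. One of the three alternatives of Lemma 6 holds because $g$ is not exceptional.

### 3.2 Shared unary connectives

Suppose that $G-\mathsf U$ is disconnected or that some $g$ violates (G3). Use (1) in the first case and $(\Sigma\setminus\{g\},\Sigma\cap\mathsf U)$ in the second. We obtain a split with $\Delta_0\subseteq\mathsf U$, $\Delta_1\not\subseteq\mathsf U$, and a nonconstant symbol $g\notin\Delta_1$.

Each side omits a nonconstant symbol, and some side is not contained in $\mathsf C$. So if $\Delta_0\subseteq\mathsf C$, Lemma 6 applies, after exchanging the sides if necessary.

Otherwise $\Delta_0$ contains a negation, and $\neg,\leftrightarrow\in[\Delta_1]$ by (P1)–(P3). Choose $\bar x$ with $g(\bar x)\ne g(\bar 1)$, and form $a$ from $g,s,p$ as above. When $s$ is true, $a$ is equivalent to some $b\in\{p,\neg p\}$.

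Let $\approx$ identify only $\alpha$ and $\beta$. It is a congruence for $\mathsf U$. Apply Lemma 5 with $h(s)=\mathbf 1$, $h(p)=\alpha$, and $\gamma$ the complement of $h(a)\in\{\alpha,\beta\}$. The resulting theory violates the classical rule $s\,/\,a\leftrightarrow b$.

### 3.3 Shared affine connectives

We may now assume the conditions already shown necessary. Suppose $G-X$ is disconnected, where $X\in\{\mathsf A,\mathsf A_1\}$, and take the split (1).

We claim that $\Delta_0\not\subseteq\mathsf U$. Suppose otherwise. If $X=\mathsf A$, then $G-\mathsf A=G-\mathsf U$ is connected, a contradiction. If $X=\mathsf A_1$, then $\Delta_0\subseteq\mathsf U\cap\mathsf A_1\subseteq\mathsf C$. Since $G-\mathsf C$ is connected, one side is contained in $\mathsf C$. A symbol on that side outside $\mathsf A_1$ then violates (G2). It is not exceptional, because the other side also has a symbol outside $\mathsf A_1$.

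Hence $\leftrightarrow\in[\Delta_0]$ by (P2).

Let $\pi$ be a permutation of $\{0,1\}^k$ that commutes with all coordinatewise operations from $X$. In particular it fixes $\mathbf 1$. Interpret $\Delta_1$ coordinatewise, and interpret $f\in\Delta_2$ as
$$\pi^{-1}f(\pi x_1,\dots,\pi x_r).$$
The interpretations agree on $\Delta_0$. For every homomorphism $h$ into this algebra, $h^{-1}(\mathbf 1)$ is closed for both sides and is thus a theory. We take $h(s)=\mathbf 1$, and use a subscript $i$ for a connective derived in $\Delta_i$.

*The case $X=\mathsf A$.* Both sides define $\wedge$, by (P1) and (P3). Take $\pi(x,y,z)=(x,y,x+y+z)$, which is linear and fixes $\mathbf 1$. Put $h(p)=(1,0,0)$ and $h(q)=(1,1,0)$. Then $h(p\wedge_1q)=(1,0,0)$ and $h(p\wedge_2q)=(1,0,1)$. This refutes
$$s\ /\ (p\wedge_1q)\leftrightarrow(p\wedge_2q).$$

*The case $X=\mathsf A_1$.* By the previous case we may assume that $G-\mathsf A$ is connected. So one side, say $\Delta_2$, is contained in $\mathsf A$, and $0\in[\Delta_2]$. The other side defines $0$ or $\wedge$. Take $\pi(x,y)=(x,x\leftrightarrow y)$, an automorphism of the group $(B,\leftrightarrow)$, and put $h(p)=\mathbf 0$. Then $h(0_2)=\beta$. This refutes, respectively,
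$$s\ /\ 0_1\leftrightarrow0_2\qquad\text{or}\qquad s\ /\ (0_2\wedge_1p)\leftrightarrow0_2 .$$

All the refuted rules are classically valid, so necessity is proved.

## 4. Sufficiency

Assume (G0)–(G3), together with either (N) or

- **(N′)** all active fragments have a common symbol outside $\mathsf C\cup\mathsf U$.

This also covers the last paragraph of Theorem 1. If the negations induce a connected subgraph, (N) follows by transitivity. If a pair of fragments fails (N), then both contain a negation and they share none. Since $G-\mathsf C$ is connected, they share a symbol outside $\mathsf C$, so (N′) holds.

Let $T$ be a theory. We must show that it is $\Sigma$-closed. This is trivial for $T=\mathrm{Fm}$ and follows from (G0) for $T=\varnothing$. So assume $T\neq\mathrm{Fm}$ and fix $t\in T$.

### 4.1 The structure induced by a fragment

Call $S\subseteq\Sigma$ *good* if $T$ is $S$-closed. Subsets of good sets are good. Let $V_S$ be the set of $S$-valuations that are 1 on $T$ but not identically 1. Each such valuation respects all top-like symbols, because formulas headed by them belong to $T$.

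For good $S$, a formula belongs to $T$ exactly when every $v\in V_S$ makes it true. Define
$$
\begin{aligned}
a\le_S b&\iff v(a)\le v(b)\text{ for all }v\in V_S,\\
a\equiv_S b&\iff v(a)=v(b)\text{ for all }v\in V_S,\\
Z_S&=\{a: v(a)=0\text{ for all }v\in V_S\}.
\end{aligned}
$$
No member of $V_S$ is identically 1, so $Z_S$ is the set of $\le_S$-least formulas. It is empty or a single $\equiv_S$-class. If $f\in S$ and $f(\bar 1)=0$, then $f(\bar t)\in Z_S$, where $\bar t=(t,\dots,t)$. If $S$ contains a negation $n$, then
$$Z_S=\{a:n(a,\dots,a)\in T\}\ne\varnothing. \tag{2}$$
Under (N), this set does not depend on $n$, and we call it $Z$.

For $g\in[S]$, choose a defining term and replace the constant 1 by $t$. This gives an operation $g_S$ on formulas that every $v\in V_S$ evaluates as $g$.

The next lemma is the familiar prime-theory argument for disjunction, here with a parameter.

**Lemma 7.** If $R$ is good and $\vee\in[R]$, then the union $\widehat R$ of all good sets containing $R$ is good.

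*Proof.* Let $a\notin T$. By Zorn's lemma, choose a maximal set $I\ni a$ of formulas such that no finite nonempty $\vee_R$-disjunction of members of $I$ belongs to $T$.

Let $S\supseteq R$ be good. For each finite nonempty $J\subseteq I$, some member of $V_S$ falsifies the disjunction of $J$, and so vanishes on $J$. By compactness, some $v_S\in V_S$ vanishes on $I$. The zero set of $v_S$ has the defining property of $I$, so it equals $I$ by maximality.

Thus $v_S$ does not depend on $S$. It is an $\widehat R$-valuation that is 1 on $T$ and 0 at $a$. ∎

The set $\widehat R$ is a maximal good set. Using (P1), replace every active fragment $R\not\subseteq\mathsf A$ by $\widehat R$, and call these enlarged fragments *cores*. The set $T$ remains a theory, and our hypotheses persist. The cores are now exactly the active fragments not contained in $\mathsf A$. Lemma 7 applied to $\{f\}$ gives:

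**(∗)** If a core $K$ and a good set $S$ share a symbol $f\notin\mathsf C\cup\mathsf A$, then $S\subseteq K$. In particular, two cores sharing such a symbol are equal.

An *$X$-chain* is a finite sequence of active fragments in which consecutive members share a symbol outside $X$, called a *link*. By (G1), for each of our four classes $X$, any two active fragments not contained in $X$ are joined by an $X$-chain. By (G2), every symbol that is neither top-like nor exceptional lies in an active fragment.

### 4.2 Two simple cases

*Suppose $\Sigma\subseteq\mathsf U$.* Then (N) holds, since (N′) cannot. Every active fragment $S$ contains a negation, so $Z_S=Z$ and no symbol is exceptional.

Define $h$ to be 1 on $T$, 0 on $Z$, and $\tfrac12$ elsewhere. Each symbol $f$ is top-like or lies in an active fragment. Hence $h(f(\bar a))$ equals $c$, $h(a_k)$ or $1-h(a_k)$, according as $f$ is the constant $c$, the $k$th projection or its negation.

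Round the values of $h$ on variables to 0 or 1 in any way. By induction, the resulting classical valuation agrees with $h$ wherever $h\ne\frac12$. If $h(a)=\frac12$, then $a$ is classically equivalent to $p$ or $\neg p$ for a variable $p$ with $h(p)=\frac12$, so some rounding falsifies $a$. Thus $\Sigma$ is good.

*Suppose no symbol lies in $\mathsf A\setminus\mathsf C$.* All active fragments are then cores. By (∗) along $\mathsf C$-chains, they are equal. No symbol is exceptional, so this core contains every symbol that is not top-like. Again $\Sigma$ is good.

### 4.3 The main case

Now suppose that $\Sigma\not\subseteq\mathsf U$ and that some symbol lies in $\mathsf A\setminus\mathsf C$.

Every core $K$ contains such a symbol. Otherwise (∗) would keep every $\mathsf C$-chain starting at $K$ inside $K$, although some such chain reaches a fragment containing one. By (P2) and (P3), it follows that $\wedge,\leftrightarrow\in[K]$.

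Call an active fragment *large* if it is not contained in $\mathsf U$. Every large fragment $S$ has $\leftrightarrow\in[S]$. Every other active fragment contains a negation. By (G2) and (G3), every nonconstant symbol lies in a large fragment.

Two large fragments $S,S'$ are *aligned* if $\equiv_S$ and $\equiv_{S'}$ coincide and $\leftrightarrow_S,\leftrightarrow_{S'}$ agree modulo this relation. Alignment is an equivalence relation.

**Step 1. Large fragments sharing a symbol $f\notin\mathsf C\cup\mathsf U$ are aligned.**

If $f\notin\mathsf A$, they are equal by (∗). Otherwise $\leftrightarrow\in[f]$. Both equivalences are then defined by the condition $a\leftrightarrow_{\{f\}}b\in T$, and both biconditionals agree with $\leftrightarrow_{\{f\}}$ modulo this relation.

**Step 2. All large fragments are aligned.**

Under (N′), this follows from Step 1. If there are no negations, it follows from Step 1 along $\mathsf C$-chains. So assume that (N) holds and that there is a negation.

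*(i) $Z$ is an $\equiv_S$-class for every active $S$.*

Follow a $\mathsf C$-chain from $S$ to the first fragment $S'$ containing a negation. All its links lie outside $\mathsf C\cup\mathsf U$. By Step 1, $\equiv_S$ equals $\equiv_{S'}$, and $Z=Z_{S'}$ is a class of the latter.

*(ii) $Z_S=Z$ for every active $S\not\subseteq\mathsf A_1$.*

Follow an $\mathsf A_1$-chain from a fragment containing a negation. Suppose $Z_S=Z$ and $f$ links $S$ to $S'$. There are three possibilities.

- If $f(\bar 1)=0$, then $f(\bar t)\in Z\cap Z_{S'}$. These are $\equiv_{S'}$-classes by (i), so they are equal.
- If $f\notin\mathsf C\cup\mathsf A$, then $S=S'$.
- Otherwise $f$ is a proper conjunction. Write $\wedge$ for $\wedge_{\{f\}}$. For $z\in Z$ and any formula $a$, we have $z\wedge a\in Z_S=Z$. By (i), $z\wedge a\equiv_{S'}z$, so $z\le_{S'}a$. Thus $z\in Z_{S'}$, and $Z_{S'}=Z$.

*(iii) Large fragments $S,S'$ sharing a proper conjunction $f$ are aligned.*

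Both are cores, and $Z_S=Z_{S'}=Z$ by (ii). With $\wedge=\wedge_{\{f\}}$, we have
$$a\le_S b\iff\text{for all }c,\quad b\wedge c\in Z\ \text{ implies }\ a\wedge c\in Z. \tag{3}$$
The forward direction is immediate. For the converse, take $c=b\leftrightarrow_S z$ with $z\in Z$. Every member of $V_S$ evaluates $c$ as the negation of $b$.

The same description holds for $\le_{S'}$, so the two preorders coincide. Evaluation identifies $\mathrm{Fm}/{\equiv_S}$ with a subset of $\{0,1\}^{V_S}$ that contains both constants and is closed under $\wedge$ and $\leftrightarrow$. It is therefore a Boolean algebra with order $\le_S$ and biconditional $\leftrightarrow_S$. The same holds for $S'$. The order of a Boolean algebra determines its operations, which proves (iii).

Every link of a $\mathsf U$-chain is covered by Step 1 or by (iii). This completes Step 2. Write $\equiv$ for the common equivalence.

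**Step 3. All cores $S$ have the same preorder $\le_S$, and their operations $\wedge_S$ agree modulo $\equiv$.**

Consecutive cores in an $\mathsf A$-chain are equal or share a proper conjunction $f$. In the latter case, both preorders are defined by $a\wedge_{\{f\}}b\equiv a$. Each $\wedge_S$ is the meet for this common preorder.

**Step 4. All active fragments $S\not\subseteq\mathsf A_1$ have the same set $Z_S$.**

For every active $S$, the set $Z_S$ is empty or an $\equiv$-class. This is clear if $S$ is large. Otherwise $S$ contains a negation, which also lies in a large fragment, and (2) applies.

Consider a link $f$ between $S$ and $S'$ in an $\mathsf A_1$-chain. If $f(\bar 1)=0$, both $Z_S$ and $Z_{S'}$ are the class of $f(\bar t)$. Otherwise $f\notin\mathsf A$. Then $S,S'$ are cores and have the same least formulas by Step 3.

**Step 5. The set $\Sigma'$ of all non-exceptional symbols is good.**

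Choose a large fragment $R$ as follows. Take a core if there is one. Otherwise take one not contained in $\mathsf A_1$ if possible, and any large fragment if not.

If some active fragment is not contained in $\mathsf A_1$, then neither is $R$. Indeed, that fragment is large or has a negation lying in a large fragment.

Let $v\in V_R$. We show that $v$ respects every non-exceptional symbol $f$. We may assume that $f$ is not top-like, so it lies in an active fragment $S$. If $f$ is constantly 0, then $f(\bar a)\in Z_S=Z_R$ for all $\bar a$, as required.

If $f$ is nonconstant, choose $S$ large. By (P2) and (P3), $f$ is expressed by a term $\tau$ in $\leftrightarrow,1,\wedge,0$ that uses $\wedge$ only if $f\notin\mathsf A$, and uses $0$ only if $f(\bar 1)=0$. Interpret these, where used, as
$$\leftrightarrow_S,\qquad t,\qquad \wedge_S,\qquad f(\bar t).$$
Then $f(\bar a)\equiv\tau(\bar a)$ for all $\bar a$. The valuation $v$ is constant on $\equiv$-classes. By Steps 2–4, it evaluates each operation used in $\tau$ classically. So $v$ respects $f$.

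Thus $V_R\subseteq V_{\Sigma'}$. Since $R$ is good, so is $\Sigma'$.

**Step 6. $\Sigma$ is good.**

It remains to treat an exceptional symbol $\bot$, the special case discovered in [1]. Here $\Sigma'\subseteq\mathsf A_1$, and $\bot\notin T$ because $T\ne\mathrm{Fm}$.

Given $a\notin T$, choose $v,w\in V_{\Sigma'}$ with $v(a)=0$ and $w(\bot)=0$. The pointwise biconditional $v\leftrightarrow w$ is 1 on $T$. It is a $\Sigma'$-valuation because functions in $\mathsf A_1$ commute with $\leftrightarrow$. One of $v$, $w$ and $v\leftrightarrow w$ vanishes at both $a$ and $\bot$. This is the required $\Sigma$-valuation.

Theorem 1 is proved. ∎

## 5. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* By Theorem 1, we may assume $\Sigma\not\subseteq\mathsf C$ and compare the list with (G1)–(G3).

Under (a) or (c), $\Sigma_i$ is an active clique containing every symbol that is neither top-like nor exceptional. In case (c), the exceptional symbol is the only vertex of $G-\mathsf A_1$ and is absent from the other three graphs. So (G1)–(G3) hold in both cases.

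If some $\Sigma_j$ is inactive, the members of $\Pi_j$ are isolated, and (G2) forces (a) or (c). Cases (d)–(f) cannot occur, since each implies $\Sigma_0\not\subseteq\mathsf C$.

Suppose both fragments are active. Then (G2) holds, and $G-X$ is connected exactly when $\Sigma_0\not\subseteq X$ or some $\Sigma_j\subseteq X$. For $X=\mathsf C$ this says $\Sigma_0\not\subseteq\mathsf C$. Given that, (P2) leaves three possibilities.

- If $\Sigma_0\not\subseteq\mathsf A$, then (G1) and (G3) hold. This is (d).
- If $[\Sigma_0]\in\{\mathsf A_1,\mathsf A\}$, then (G3) holds, and (G1) says that some $\Sigma_j\subseteq[\Sigma_0]$. This is (e).
- If $[\Sigma_0]=\mathsf U$, then (G1) says that some $\Sigma_j\subseteq\mathsf U$. Given this, (G3) says that $\Sigma\subseteq\mathsf U$ or that $\Pi_j$ consists of constants. This is (f). ∎

*Proof of Corollary 3.* Rules with at most $k$ distinct connectives suffice exactly when the family of all subsets of $\Sigma$ of size at most $k$ is complete. We may assume $\Sigma\not\subseteq\mathsf C$. For $k\ge2$, condition (G0) holds by (P4), and (N) holds because any two negations are adjacent.

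For $k=3$, any two symbols form an active fragment together with a fixed symbol outside $\mathsf C$. So $G$ is a complete graph, and (G1)–(G3) hold.

For $k=2$, a symbol outside $\mathsf C\cup\mathsf A$ is adjacent to all others and belongs to all four graphs. Again (G1)–(G3) hold.

For $k=2$ and $\Sigma=\{\wedge,\leftrightarrow,\bot\}$, the graph $G-\mathsf A_1$ consists of the nonadjacent vertices $\wedge$ and $\bot$. So (G1) fails. ∎

For finite $\Sigma$, the calculi in Corollary 3 can be taken finite, since every two-valued logic of finite signature has a finite Hilbert calculus [6].

## 6. Condition (N) cannot be omitted in general

Take $\wedge$, three copies $e_1,e_2,e_3$ of $\leftrightarrow$, two copies $n,n'$ of $\neg$, and two nullary false symbols $\bot,\bot'$. Consider the fragments
$$\{\wedge,e_1,\bot\},\quad\{\wedge,e_2\},\quad\{\wedge,e_3,\bot'\},$$
$$\{e_1,n,\bot'\},\quad\{e_2,n\},\quad\{e_2,n'\},\quad\{e_3,n',\bot\}.$$

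The graph $G-\mathsf C$ is the path $e_1,n,e_2,n',e_3$, and $G-\mathsf A_1$ is the path $n,\bot',\wedge,\bot,n'$. The graph $G-\mathsf U$ is a star, and $G-\mathsf A$ is a single vertex. Conditions (G0), (G2) and (G3) are immediate. We show that (N) fails.

Let $M$ be the set of triples $x\in B^3$ satisfying
$$x_1=\mathbf 1\Leftrightarrow x_2=\mathbf 1\Leftrightarrow x_3=\mathbf 1,\qquad x_1=\alpha\Leftrightarrow x_2=\alpha,\qquad x_2=\beta\Leftrightarrow x_3=\beta .$$
Since $\alpha$ and $\beta$ are coatoms, $M$ is closed under coordinatewise $\wedge$. Let $e_i(x,y)$ be the triple with all entries equal to $x_i\leftrightarrow y_i$, and put
$$
\begin{aligned}
n(x)&=(x_1\leftrightarrow\alpha,\ x_2\leftrightarrow\alpha,\ x_2\leftrightarrow\alpha),&\qquad \bot&=(\mathbf 0,\beta,\beta),\\
n'(x)&=(x_2\leftrightarrow\beta,\ x_2\leftrightarrow\beta,\ x_3\leftrightarrow\beta),&\qquad \bot'&=(\alpha,\alpha,\mathbf 0).
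\end{aligned}
$$
All these operations preserve $M$. Designate only $(\mathbf 1,\mathbf 1,\mathbf 1)$.

For a fragment containing $e_i$, consider the $i$th projection $M\to B$. For the first three fragments, it is a homomorphism into the standard algebra $B$. For each of the other four, it becomes one after composition with an automorphism of the group $(B,\leftrightarrow)$. Exchange $\alpha$ with $\mathbf 0$ if the fragment contains $n$, and $\beta$ with $\mathbf 0$ if it contains $n'$.

In every case, the preimage of $\mathbf 1$ is exactly the designated element. So $M$ validates the rules of all seven fragments. But at $p=(\alpha,\alpha,\alpha)$, the value $n(p)$ is designated and $n'(p)$ is not. Hence $n(p)\nvdash_{\mathcal F}n'(p)$.
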